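\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}

\begin{document}

\title{The genus filtration via quasipositive plumbing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Wang's theorem that the concordance group of topologically slice knots, modulo knots of bounded genus, has an infinite rank free summand.
The examples come from plumbing trefoil annuli onto the fiber of a torus knot, and the Upsilon invariant is evaluated only on torus knots.
A separate argument recovers Wang's two explicit bases.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal{C}$ for the smooth concordance group and $\mathcal{C}_{TS}$ for its subgroup of topologically slice knots.
The knots of genus at most $k$ generate a subgroup $\mathcal{G}_k\subset\mathcal{C}$, and these subgroups form the \emph{genus filtration} of Wang \cite{Wang}. Put
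$$\mathcal{Q}_k=\mathcal{C}_{TS}/(\mathcal{C}_{TS}\cap\mathcal{G}_k).$$

Let $R$ be the right-handed trefoil and $D$ its untwisted positive Whitehead double, and denote the $(n,q)$-cable of a knot $K$ by $K_{n,q}$.
Hom \cite{Hom} and Ozsv\'ath--Stipsicz--Szab\'o \cite{OSS} found $\mathbb{Z}^\infty$ summands of $\mathcal{C}_{TS}$ spanned, respectively, by the knots
$$J_n=D_{n,n+1}\#-T_{n,n+1}\qquad\text{and}\qquad J_n'=D_{n,2n-1}\#-T_{n,2n-1}.$$
Building on their computations, Wang proved the three theorems below (the second for $k\geqslant2$). We give new proofs.

\begin{Thm}\label{main} For every $k\geqslant0$, the group $\mathcal{Q}_k$ has a direct summand isomorphic to $\mathbb{Z}^\infty$.
In particular $\mathcal{C}_{TS}\not\subset\mathcal{G}_k$.\end{Thm}

\begin{Thm}\label{g4} For every $k\geqslant0$, infinitely many topologically slice knots of slice genus one are linearly independent in $\mathcal{Q}_k$.\end{Thm}

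\begin{Thm}\label{bases} Let $k\geqslant2$. Then $\{J_n\}_{n\geqslant k}$ is a basis of a direct summand of $\mathcal{Q}_{\lfloor k/2\rfloor}$,
and $\{J_n'\}_{n\geqslant k}$ is a basis of a direct summand of $\mathcal{Q}_{k-1}$.\end{Thm}

Theorem \ref{main} can also be deduced from later work of Kim--Park \cite{KP}, Chen \cite{Chen}, Feller--Park--Ray \cite{FPR} or Dai--Hom--Stoffregen--Truong \cite{DHST}.
Each of these routes, like the original ones, depends on an analysis of the knot Floer complexes of cables.

Our proof of Theorems \ref{main} and \ref{g4} involves no cables.
Wang's obstruction amounts to the fact that $\Upsilon$ is linear on $[0,\frac1k]$ for knots in $\mathcal{G}_k$.
We observe that it is enough to find topologically slice knots for which linearity fails arbitrarily close to $0$; the size of the failure is irrelevant.
Torus knots have this property but are not topologically slice.
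Plumbing one annulus across each band of the fiber makes the Alexander polynomial trivial, and the slice genus bound shows that the failure of linearity persists.

The idea of using knotted annuli to control the Seifert form of a quasipositive surface is Rudolph's \cite{Ru83,Ru93}.
Our construction was suggested by the theorem of Borodzik--Feller \cite{BF} that every link is topologically concordant to a strongly quasipositive one,
and the estimate by subsurfaces is the one Livingston \cite{Liv04} used for $\tau$.

Theorem \ref{bases} concerns particular cables, so it needs a calculation.
Here we follow the plan of Kim--Park \cite{KP}, which is to replace $D$ by $R$ and then use formal semigroups as in \cite{Wsemi}.
We justify the replacement directly, with one inequality for correction terms.
This avoids the $\varepsilon$ invariant, bordered Floer homology and the computation of the knot Floer complex of $D$.

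Section 2 sets up the obstruction and Section 3 proves Theorems \ref{main} and \ref{g4}.
Section 4 proves Theorem \ref{bases} and is not needed for the other two.

\section{Obstruction by the $\Upsilon$ invariant}

We use three standard facts. Here $g$ is the genus and $g_4$ is the smooth slice genus.

(U1) For each $t\in[0,1]$, the map $K\mapsto\Upsilon_K(t)$ is a homomorphism on $\mathcal{C}$ with $|\Upsilon_K(t)|\leqslant t\,g_4(K)$.
For small $t$ we have $\Upsilon_K(t)=-t\,\tau(K)$. See \cite[Section 1]{OSS}.

(U2) The complex $CFK^\infty(K)$ over $\mathbb{F}_2$ has a model whose basis elements lie at filtration levels $(i,j)\in\mathbb{Z}^2$ with $|i-j|\leqslant g(K)$ \cite{OSknot}.
Call a cycle of grading $0$ \emph{generating} if it is nonzero in homology. By \cite{Liv17},
$$\Upsilon_K(t)=-2\min_z\max_{(i,j)\in z}\big((1-\tfrac t2)i+\tfrac t2j\big),$$
where $z$ runs over the generating cycles and $(i,j)$ over the levels of the terms of $z$.

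(U3) If $K$ is an L-space knot of genus $g$, for instance a positive torus knot, then $\Delta_K(x)/(1-x)=\sum_{s\in S}x^s$ for a set $S$ of nonnegative integers containing $0$, and
$$\Upsilon_K(t)=\max_{0\leqslant m\leqslant2g}\big(-2\,|S\cap[0,m)|-t(g-m)\big).$$
This is \cite[Theorem 6.2]{OSS} in the form given in \cite[Proposition 4.4]{BL} and \cite[Proposition 3.2]{Wsemi}.
For $T_{n,q}$ the set $S$ is the semigroup generated by $n$ and $q$.

For each integer $r\geqslant2$ define
$$\gamma_r(K)=-\tfrac r2\,\Upsilon_K(\tfrac2r)=\min_z\max_{(i,j)\in z}\big((r-1)i+j\big),\qquad\psi_r(K)=\tau(K)-\gamma_r(K).$$
Both are homomorphisms $\mathcal{C}\to\mathbb{Z}$, and $|\gamma_r|\leqslant g_4$. For an L-space knot, (U3) gives $\tau=g$ and
\begin{equation}\label{Lspace}\psi_r(K)=\max_{0\leqslant m\leqslant2g}\big(m-r\,|S\cap[0,m)|\big).\end{equation}
Taking $m=r+1$, we get
\begin{equation}\label{torus}\psi_r(T_{r+1,r+2})\geqslant1.\end{equation}

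The next lemma is Wang's obstruction, which he derives from \cite[Theorem 8.2]{Liv17}. We prove it directly.

\begin{Lem}\label{vanish} If $r\geqslant2g(K)$, then $\psi_r(K)=0$. Hence $\psi_r$ vanishes on $\mathcal{G}_k$ when $r\geqslant2k$.\end{Lem}

\textbf{Proof.} Order the strip $|i-j|\leqslant g(K)$ lexicographically.
For every $r\geqslant2g(K)$, the function $(r-1)i+j=ri+(j-i)$ is nondecreasing in this order.
So for all these $r$ the min-max defining $\gamma_r(K)$ is attained at one and the same point, and $\gamma_r(K)$ is an affine function of $r$.
By (U1) it equals $\tau(K)$ for large $r$, and therefore for all $r\geqslant2g(K)$.\hfill$\Box$

\section{Topologically slice knots by plumbing}

\subsection{Some facts about Seifert surfaces}

A Seifert surface is \emph{quasipositive} if it is isotopic to a $\pi_1$-injective subsurface of the fiber of a positive torus knot.
Let $A(K,f)$ be the annulus with core $K$ and framing $f$.

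(S1) The annulus $A(R,0)$ is quasipositive. Indeed, it is a collar of the boundary of the fiber of $R$ \cite[Lemma 1]{Ru93}.

(S2) A plumbing of two quasipositive surfaces is quasipositive \cite{Ru98}.

(S3) If a knot $K$ bounds a quasipositive surface $F$, then $\tau(K)=g(F)$ \cite[Theorem 4]{Liv04}.

(S4) A knot with Alexander polynomial one is topologically slice \cite[Section 11.7]{FQ}.

(S5) If $F\subset F'$ are Seifert surfaces of knots $K$ and $K'$, then $g_4(K'\#-K)\leqslant g(F')-g(F)$.
To see this, shrink $F$ into the interior of $F'$ and push its complement into $S^3\times[0,1]$.

\subsection{The construction}

\begin{Prop}\label{plumb} For every $r\geqslant2$ there is a knot $K$ with Alexander polynomial one and $\psi_r(K)\geqslant1$.\end{Prop}

\textbf{Proof.} Let $F$ be the fiber of $T=T_{r+1,r+2}$ and let $g$ be its genus. View $F$ as a disk with $2g$ bands.
Plumb a copy of $A(R,0)$ across each band, placing the copies in disjoint balls on the positive side of $F$.
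For $0\leqslant m\leqslant2g$, let $F_m$ be the union of the disk, the first $m$ bands and their $m$ annuli.

The group $H_1(F_m)$ has a basis $a_1,\dots,a_m,b_1,\dots,b_m$, where $a_l\subset F$ runs once over the $l$th band and $b_l$ is the core of the $l$th annulus.
The $b_l$ are $0$-framed and lie in disjoint balls, and these balls miss the negative push-offs of the $a_l$.
Moreover $b_l$ crosses $a_l$ once and misses the other $a_{l'}$. With suitable orientations, the Seifert matrix of $F_m$ is therefore
$$M=\begin{pmatrix}*&0\\ I&0\end{pmatrix},\qquad\text{so that}\qquad\det(M-xM^{\mathsf T})=\det\begin{pmatrix}*&-xI\\ I&0\end{pmatrix}=x^m.$$
Setting $x=1$ shows that the intersection form is unimodular, so $K_m=\partial F_m$ is a knot and $g(F_m)=m$. Its Alexander polynomial is one.

Take $K=K_{2g}$. The surface $F_{2g}$ is quasipositive by (S1) and (S2), so (S3) gives $\tau(K)=2g=\tau(T)+g$.
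It contains $F$, so (S5) gives $\gamma_r(K)\leqslant\gamma_r(T)+g$.
Subtracting, $\psi_r(K)\geqslant\psi_r(T)$, which is at least $1$ by (\ref{torus}).\hfill$\Box$

\subsection{Applying the obstruction}

\

\textbf{Proof of Theorem \ref{main}.} By Lemma \ref{vanish}, the $\psi_r$ with $r\geqslant2k+2$ vanish on $\mathcal{G}_k$, and only finitely many are nonzero on any given knot.
They therefore define a homomorphism
$$\Psi\colon\mathcal{Q}_k\longrightarrow\bigoplus_{r\geqslant2k+2}\mathbb{Z}.$$
The image is a subgroup of a free abelian group, so it is free.
By Proposition \ref{plumb} and (S4), no coordinate vanishes identically on the image, so it is not finitely generated.
Thus $\Psi$ maps $\mathcal{Q}_k$ onto a copy of $\mathbb{Z}^\infty$, and a surjection onto a free abelian group splits.\hfill$\Box$

\textbf{Proof of Theorem \ref{g4}.} In the proof of Proposition \ref{plumb}, the knots $K_m\#-K_{m-1}$ are topologically slice by (S4) and have $g_4\leqslant1$ by (S5).
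Their sum in $\mathcal{C}$ is $K$, so one of them, say $L_r$, has $\psi_r(L_r)\neq0$. In particular $g_4(L_r)=1$.
Choose $2k+2\leqslant r_1<r_2<\cdots$ with $r_{n+1}\geqslant2g(L_{r_n})$.
By Lemma \ref{vanish}, the matrix $\big(\psi_{r_m}(L_{r_n})\big)$ is triangular with nonzero diagonal. Hence the $L_{r_n}$ are linearly independent in $\mathcal{Q}_k$.\hfill$\Box$

\section{The families $J_n$ and $J_n'$}

\subsection{An inequality for correction terms}

Recall that $V_0(K)\geqslant0$ is the least $v$ for which $CFK^\infty(K)$ has a generating cycle in $\{i\leqslant v,\ j\leqslant v\}$.
In particular, $V_0(K)=0$ implies $\gamma_r(K)\leqslant0$ for all $r$. We use the following facts about the correction term $d$.

(D1) For $m\geqslant1$ we have $d(S^3_{1/m}(K))=-2V_0(K)$ and $d(S^3_m(K),\mathfrak{t}_0)=\frac{m-1}4-2V_0(K)$ \cite[Proposition 1.6]{NW}.
Here $\mathfrak{t}_0$ is the restriction of the spin$^c$ structure on the trace of the surgery whose Chern class takes the value $m$ on a generator of $H_2$.

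(D2) If $(Z,\mathfrak{s})$ is a negative definite spin$^c$ cobordism from $Y_1$ to $Y_2$, both rational homology spheres,
then $4d(Y_2,\mathfrak{s})-4d(Y_1,\mathfrak{s})\geqslant c_1(\mathfrak{s})^2+b_2(Z)$ \cite[Theorem 9.6]{OSd}.

(D3) If $K$ is alternating and has signature zero, then $d(S^3_1(K))=0$ \cite[Corollary 1.5]{OSalt}.

\begin{Lem}\label{fusion} Let $L$ be an oriented link whose pairwise linking numbers vanish, and let $Y$ be the result of $+1$ surgery on all its components.
If a knot $K$ is obtained from an $m$-component sublink of $L$ by $m-1$ oriented band moves, then $2V_0(K)\leqslant-d(Y)$.\end{Lem}

\textbf{Proof.} Let $X$ be the trace of the surgery. The handles give an orthonormal basis $e_1,\dots,e_\ell$ of $H_2(X)$, with the sublink listed first.
The bands and the first $m$ cores form a disk bounded by $K$ outside a smaller $4$-ball.
This embeds the trace $N$ of $m$-surgery on $K$ in the interior of $X$, with $H_2(N)$ generated by $e_1+\cdots+e_m$.
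The complement of $N$, with its orientation reversed, is a negative definite cobordism $Z$ from $Y$ to $S^3_m(K)$ with $b_2(Z)=\ell-1$.

Take the spin$^c$ structure on $X$ with $c_1(e_l)=1$ for all $l$. It restricts to $\mathfrak{t}_0$ on $\partial N$.
We have $c_1^2=\ell$ on $X$ and $c_1^2=m$ on $N$, hence $c_1^2=m-\ell$ on $Z$. Now (D1) and (D2) give
$$(m-1)-8V_0(K)-4d(Y)\geqslant(m-\ell)+(\ell-1),$$
which is the claim.\hfill$\Box$

\subsection{Replacing $D$ by the trefoil}

The two lemmas of this subsection are known.
The first is a case of \cite[Section 3]{KP}, and we prove it with band moves of the kind used by Van Cott \cite{VC}.
The second follows from \cite[Proposition 6.1]{HKL}. Our proof of it, half geometric and half algebraic, follows Sato's strategy for genus one knots \cite{Sato}.

\begin{Lem}\label{cable} For any knots $K,K'$ and coprime $n,q>0$, we have $V_0(K_{n,q}\#-K'_{n,q})\leqslant V_0(K\#-K')$.\end{Lem}

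\textbf{Proof.} Let $L$ consist of $n$ zero-framed parallel copies of $K\#-K'$.
After inserting the braid $(\sigma_1\cdots\sigma_{n-1})^q$ and its inverse between the two summands,
$L$ is the closure of a product of two $n$-string tangles whose closures are $K_{n,q}$ and $-K'_{n,q}$.
A sphere enclosing the first tangle meets $L$ in $n$ incoming and $n$ outgoing strands.
Band moves along this sphere on $n-1$ corresponding pairs of strands turn $L$ into $K_{n,q}\#-K'_{n,q}$.
Since $+1$ surgery on $n$ parallel copies of a knot is $1/n$ surgery on that knot, Lemma \ref{fusion} and (D1) give the result.\hfill$\Box$

\begin{Lem}\label{double} $V_0(D\#-R)=V_0(R\#-D)=0$.\end{Lem}

\textbf{Proof.} The knot $D$ bounds the plumbing of $A(R,0)$ with the positive Hopf band $A(O,-1)$, where $O$ is the unknot.
Draw $R$ as the closure of $\sigma_1^3$, and let $C$ be a circle around the two strands of the braid, disjoint from this Seifert surface. Then $\mathrm{lk}(C,D)=0$.
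Surgery on $C$ with coefficient $+1$ adds a left-handed full twist, which turns $A(R,0)$ into $A(O,-4)$.
So it turns $D$ into the twist knot $W$ with Seifert matrix $\left(\begin{smallmatrix}-1&0\\1&-4\end{smallmatrix}\right)$.
Both $W$ and $R$ are alternating of signature $-2$. Lemma \ref{fusion} for the link $(D\#-R)\cup C$, together with (D3), gives
$$2V_0(D\#-R)\leqslant-d(S^3_1(W\#-R))=0.$$

For the other equality, (S1)--(S3) give $\tau(D)=g(D)=1$, so $\gamma_2(-D)=-1$ by Lemma \ref{vanish}.
Thus $CFK^\infty(-D)$ has a generating cycle $z$ whose terms satisfy $i+j\leqslant-1$ and $|i-j|\leqslant1$.
We can write $z=z_1+z_2$ with $z_1$ in $\{i\leqslant0,\ j\leqslant-1\}$ and $z_2$ in $\{i\leqslant-1,\ j\leqslant0\}$.
Then $\partial z_1=\partial z_2$ lies in $\{i\leqslant-1,\ j\leqslant-1\}$.
The complex of $R$ has generating cycles $a$ at $(0,1)$ and $b$ at $(1,0)$, and an element $c$ at $(1,1)$ with $\partial c=a+b$.
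In $CFK^\infty(R\#-D)\simeq CFK^\infty(R)\otimes CFK^\infty(-D)$, the element
$$a\otimes z+\partial(c\otimes z_2)=a\otimes z_1+b\otimes z_2+c\otimes\partial z_2$$
is a generating cycle lying in $\{i\leqslant0,\ j\leqslant0\}$.\hfill$\Box$

\subsection{Applying the obstruction to the two families}

\begin{Prop}\label{values} Let $n<q<2n$ be coprime. Then $\psi_r(D_{n,q}\#-T_{n,q})=\max(0,q-r)$ for all $r\geqslant n$.\end{Prop}

\textbf{Proof.} By Lemmas \ref{cable} and \ref{double}, $V_0$ vanishes on $D_{n,q}\#-R_{n,q}$ and on its inverse.
So $D_{n,q}$ and $R_{n,q}$ have the same $\gamma_r$ for all $r$, hence the same $\tau$ and the same $\psi_r$.

The semigroup of $T_{n,q}$ contains every nonnegative multiple of $n$. Thus $|S\cap[0,m)|\geqslant m/n$ for all $m$, and (\ref{Lspace}) gives $\psi_r(T_{n,q})=0$ for $r\geqslant n$.

The cable $R_{n,q}$ is an L-space knot, because its $nq$-surgery is the connected sum of a lens space and the L-space $S^3_{q/n}(R)$ \cite[Theorem 1.10]{Hed}.
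Its genus is at least $n$, and its set $S$ is given by
$$\frac{\Delta_R(x^n)\,\Delta_{T_{n,q}}(x)}{1-x}=(1+x^{2n}+x^{3n}+\cdots)(1+x^q+\cdots+x^{(n-1)q}).$$
The least positive element of $S$ is $q$, so the terms of (\ref{Lspace}) with $m\leqslant q$ have maximum $\max(0,q-r)$.
If $m>q$, then $S\cap[0,m)$ contains $q$ and all multiples of $n$ in $[0,m)$ other than $n$ itself.
It therefore has at least $m/n$ elements, and the corresponding term is at most $0$.\hfill$\Box$

\textbf{Proof of Theorem \ref{bases}.} Since $D$ is topologically slice, $D_{n,q}$ is topologically concordant to $T_{n,q}$. So both families lie in $\mathcal{C}_{TS}$.
Let $(E_n,r_n,h)$ be either $(J_n,\,n,\,\lfloor k/2\rfloor)$ or $(J_n',\,2n-2,\,k-1)$.
For $n\geqslant k$ we have $r_n\geqslant2h$, so by Lemma \ref{vanish} the $\psi_{r_n}$ define a homomorphism $\mathcal{Q}_h\to\bigoplus_{n\geqslant k}\mathbb{Z}$.
By Proposition \ref{values}, $\psi_{r_n}(E_n)=1$ and $\psi_{r_m}(E_n)=0$ for $m>n$.
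The homomorphism therefore takes $\{E_n\}_{n\geqslant k}$ to a basis of the target, and these knots form a basis of a complement to its kernel.\hfill$\Box$

\end{document}
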